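# Exact Onset of Instability and Phase-Separated States in Systems of Interacting Active Brownian Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study motility-induced phase separation in the three local macroscopic models for active Brownian particles of Bruna, Burger, Esposito and Schulz. For each model we determine the exact boundary of stability of the homogeneous state, in terms of the volume fraction $\phi$ and the Péclet number $\mathrm{Pe}$. The boundary is given by one equation involving a continued fraction, and it separates nonlinear stability from nonlinear instability. The main step is a sum rule for the angular modes, which shows that every unstable eigenvalue is real even in the presence of cross-diffusion. For the lattice-based model we also construct non-constant stationary states throughout the unstable region. Finally, we show that this model has phase-separated stationary states at every volume fraction once $\mathrm{Pe}$ is large, including $\phi\le 1/2$, where the homogeneous state is always stable.

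**Key words.** self-propelled particles, phase separation, cross-diffusion, stability analysis, continued fractions, fixed point index

**AMS subject classifications.** 35Q84, 35R09, 35B35, 35B36, 47H11

## 1. Introduction

Self-propelled particles that slow down in crowded regions can segregate into a dense and a dilute phase without any attraction. This effect is called motility-induced phase separation (MIPS) [6]. A basic question for a continuum model of such particles is where in parameter space it occurs.

Bruna, Burger, Esposito and Schulz [3] posed this question for four models of active Brownian particles. They ruled out MIPS for a mean-field model. For the three local models, Models 2, 3 and 4, they proved linear stability when $\phi$ is small, depending on $\mathrm{Pe}$. They quantified this through the symmetric part of the linearised operator, which gives only a sufficient condition. Instability of the full operator and the resulting patterns were explored numerically. An exact criterion was obtained for a one-dimensional model with two velocities; see also [9].

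Well-posedness and regularity have since been studied in [1, 4] for Model 2 and in [2, 5] for Model 4. These works include convergence to a constant at small $\mathrm{Pe}$ [1] and uniqueness results for stationary states [5]. Mason, Erignoux, Jack and Bruna [11] reduced the stability problem for a related exclusion process to a three-term recurrence, which they solved numerically by truncation.

The closest rigorous work is by Coti Zelati, Ertzbischoff and Gérard-Varet [7]. For Model 2 with zero or sufficiently small angular diffusion, they prove linear stability for $\phi<1/2$ and instability for $\phi>1/2$. They explain how to include small spatial diffusion, note that nonlinear instability then follows, and outline an extension to another variant from [3]. Their results do not locate the threshold at finite $\mathrm{Pe}$.

Here we prove the following.

- **The exact threshold (Theorems 2.4 and 2.6).** For Models 2, 3 and 4, the homogeneous state is linearly and nonlinearly stable for $\mathrm{Pe}<\mathrm{Pe}_c(\phi)$ and unstable for $\mathrm{Pe}>\mathrm{Pe}_c(\phi)$. Here $\mathrm{Pe}_c=\infty$ if $\phi\le1/2$, and otherwise $\mathrm{Pe}_c$ is the unique root of (1.2) below. All unstable eigenvalues are real.
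- **Patterns above the threshold (Theorem 3.1).** Model 4 has a non-constant stationary state whenever $\mathrm{Pe}>\mathrm{Pe}_c(\phi)$.
- **Phase separation at every volume fraction (Theorem 3.4).** For every $\phi\in(0,1)$ and large $\mathrm{Pe}$, Model 4 has at least $c\,\mathrm{Pe}^2$ stationary states whose density is close to $0$ or $1$ on most of the domain.

To our knowledge, non-constant stationary states of Model 4 have not been constructed before. The use of continued fractions for stability problems goes back to Meshalkin and Sinai [12]. The limit of small angular diffusion was used in [13] to study small-amplitude patterns in a model of ants. The states of Theorem 3.4 have large amplitude and are found by a degree argument.

Section 2 treats the stability of the homogeneous state, Section 3 constructs the stationary states, and Section 4 discusses the results.

### 1.1. Macroscopic models

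Let $\Omega=\mathbb R^2/\mathbb Z^2$, $\Upsilon=\Omega\times\mathbb R/2\pi\mathbb Z$ and $\mathbf e(\theta)=(\cos\theta,\sin\theta)$. The density $f(\mathbf x,\theta,t)$ has mass $\phi\in(0,1)$, space density $\rho=\int f\,d\theta$ and polarisation $\mathbf p=\int \mathbf e f\,d\theta$. The rescaled models of [3] are

$$\partial_t f+\mathrm{Pe}\,\nabla\cdot[f(1-\rho)\mathbf e]=D_e\Delta f+\partial_\theta^2f,\tag{M2}$$

$$\partial_t f+\mathrm{Pe}\,\nabla\cdot[f(1-\rho)\mathbf e+\mathbf pf]=\nabla\cdot[(1-\rho)\nabla f+3f\nabla\rho]+\partial_\theta^2f,\tag{M3}$$

$$\partial_t f+\mathrm{Pe}\,\nabla\cdot[f(1-\rho)\mathbf e]=\nabla\cdot[(1-\rho)\nabla f+f\nabla\rho]+\partial_\theta^2f.\tag{M4}$$

They describe soft particles, hard discs and a lattice exclusion process, respectively. We take $\mathrm{Pe}>0$ and allow any constant $D_e>0$; the choice in [3] is $D_e=(1-\phi)^2$. Each model has the homogeneous state $f_*=\phi/2\pi$, and its linearisation involves three constants:

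| | $\alpha$ | $A$ | $V$ |
|---|---|---|---|
| Model 2 | $D_e$ | $D_e$ | $1-\phi$ |
| Model 3 | $1-\phi$ | $1+2\phi$ | $1$ |
| Model 4 | $1-\phi$ | $1$ | $1-\phi$ |

For $b\ge0$ and $s>0$, define

$$Z(b,s)=b+1+\cfrac{s^2}{b+4+\cfrac{s^2}{b+9+\cfrac{s^2}{b+16+\cdots}}}.\tag{1.1}$$

The equation for the threshold $\mathrm{Pe}_c(\phi)$ is

$$A\,Z\big(4\pi^2\alpha,\ \pi(1-\phi)\mathrm{Pe}\big)=\tfrac12(2\phi-1)V\,\mathrm{Pe}^2.\tag{1.2}$$

## 2. Stability and instability of homogeneous stationary states

Since mass is conserved, we consider only perturbations of mean zero.

### 2.1. The linearised problem

The linearisation of each model around $f_*$ is $\partial_t\tilde f=L\tilde f$, where

$$L\tilde f=\alpha\Delta\tilde f+\partial_\theta^2\tilde f-(1-\phi)\mathrm{Pe}\,\mathbf e\cdot\nabla\tilde f+\frac1{2\pi}\Big[(A-\alpha)\Delta\tilde\rho+\phi\,\mathrm{Pe}\,\mathbf e\cdot\nabla\tilde\rho-(V-1+\phi)\mathrm{Pe}\,\nabla\cdot\tilde{\mathbf p}\Big].$$

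The second-order part of $L$ is a self-adjoint elliptic Fourier multiplier. Hence $L$ is sectorial with compact resolvent, and it suffices to find the eigenvalues of its restrictions $L_{\mathbf k}$ to functions $e^{i\mathbf k\cdot\mathbf x}G(\theta)$, with $\mathbf k\in2\pi\mathbb Z^2$. For $\mathbf k=0$ these are $-n^2$, $n\ge1$.

For $\mathbf k\ne0$, measure $\theta$ from the direction of $\mathbf k$ and put

$$\kappa=|\mathbf k|,\qquad s=\tfrac12(1-\phi)\kappa\,\mathrm{Pe},\qquad B=\tfrac12(2\phi-1)V\,\mathrm{Pe}^2 .$$

The even and odd parts of $G$ decouple. For odd $G$ the nonlocal terms vanish and the transport term is skew-symmetric, so all eigenvalues have negative real part. For even $G$, set $g_n=i^n\int G\cos n\theta\,d\theta$. The eigenvalue problem becomes

$$\begin{aligned}(\lambda+A\kappa^2)g_0&=-\kappa V\mathrm{Pe}\,g_1,\\ (\lambda+\alpha\kappa^2+1)g_1&=-\tfrac12\kappa(2\phi-1)\mathrm{Pe}\,g_0-sg_2,\\ (\lambda+\alpha\kappa^2+n^2)g_n&=s(g_{n-1}-g_{n+1}),\qquad n\ge2.\end{aligned}\tag{2.1}$$

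To eliminate the higher modes, we study the auxiliary recurrence

$$(d_n+iy)g_n=s(g_{n-1}-g_{n+1}),\qquad n\ge1,\qquad d_n:=b+n^2,\tag{2.2}$$

with $b\ge0$ and $y\in\mathbb R$. On $(g_n)_{n\ge1}\in\ell^2$, its matrix is a bounded skew-adjoint perturbation of $\operatorname{diag}(d_n)$, so it is invertible. Thus each value of $g_0$ determines one solution with $(n^2g_n)\in\ell^2$, and this solution is analytic in $b+iy$.

Multiplying the $m$th equation by $\bar g_m$ and summing gives

$$s\,g_{n-1}\bar g_n=\sum_{m\ge n}d_m|g_m|^2+iy\sum_{m\ge n}(-1)^{m-n}|g_m|^2.\tag{2.3}$$

In particular, no entry of a non-trivial solution vanishes. The ratios $Z_n=sg_{n-1}/g_n$ satisfy

$$Z_n=d_n+iy+s^2/Z_{n+1},\qquad \operatorname{Re}Z_n\ge d_n .$$

We write $Z(b+iy,s)=Z_1$. For $y=0$ all $Z_n$ are positive, so $Z_1$ lies between consecutive convergents of (1.1). These converge because $\sum d_n=\infty$. Hence the two definitions of $Z$ agree.

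For $\operatorname{Re}\lambda\ge0$, we can now eliminate $g_1,g_2,\dots$ from (2.1). The Schur complement is $F(\lambda)/Z(\lambda+\alpha\kappa^2,s)$, where

$$F(\lambda)=(\lambda+A\kappa^2)\,Z(\lambda+\alpha\kappa^2,s)-B\kappa^2.\tag{2.4}$$

So the eigenvalues of $L_{\mathbf k}$ in $\operatorname{Re}\lambda\ge0$ are the zeros of $F$, and algebraic multiplicities equal the orders of the zeros.

### 2.2. A sum rule for the angular modes

Equation (1.2) states that $F(0)=0$ for $\kappa=2\pi$. To show that it is the stability boundary, we must exclude complex zeros of $F$. This is delicate for Models 3 and 4, where cross-diffusion makes $A/\alpha$ unbounded as $\phi\to1$. The next estimate uses the quadratic growth of $d_n$. We write $\tau_n=\sqrt{(2n+1)/(2n-1)}$.

**Lemma 2.1.** *For $n\ge1$ and $\tau\ge\tau_n$,*

$$\Big|\,|Z_n|^2+s^2-(d_n-iy)Z_n\Big|\le s\Big[(\tau+\tau^{-1})\operatorname{Re}Z_n-\tau d_n+\frac{n+1/2}{\tau}\Big].\tag{2.5}$$

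*Proof.* Normalise $|g_n|=1$ and set

$$J_m=s(|g_{m-1}|^2+|g_m|^2)-(d_m-iy)g_{m-1}\bar g_m .$$

The left-hand side of (2.5) is $s|J_n|$. By (2.2),

$$\begin{aligned}s(|g_{m-1}|^2-|g_{m+1}|^2)&=s\,g_{m-1}(\bar g_{m-1}-\bar g_{m+1})+s(g_{m-1}-g_{m+1})\bar g_{m+1}\\&=(d_m-iy)g_{m-1}\bar g_m+(d_m+iy)g_m\bar g_{m+1}.\end{aligned}$$

Thus $J_m-J_{m+1}=(d_m+d_{m+1})g_m\bar g_{m+1}$. Since $J_m\to0$, we obtain the sum rule

$$J_n=\sum_{m\ge n}(d_m+d_{m+1})g_m\bar g_{m+1}.$$

Now use $2|g_mg_{m+1}|\le\tau^{-1}|g_m|^2+\tau|g_{m+1}|^2$ and $\frac12(d_m+d_{m\pm1})=d_m\pm m+\frac12$. This gives

$$|J_n|\le(\tau+\tau^{-1})\sum_{m\ge n}d_m|g_m|^2+\sum_{m\ge n}\Big[\frac{m+1/2}\tau-\tau\big(m-\tfrac12\big)\Big]|g_m|^2-\tau\big(d_n-n+\tfrac12\big).$$

The first sum equals $\operatorname{Re}Z_n$ by (2.3). The brackets are non-positive because $\tau\ge\tau_n\ge\tau_m$. Keeping only the bracket with $m=n$ gives (2.5). ∎

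**Lemma 2.2.** *Let $t_n=|Z_n|/s$. Then $t_n>1/\tau_n$. Moreover, if $\tau\ge\tau_n$ and $t_n<\tau$, then*

$$s\,(t_n-\tau^{-1})\ge d_n-\frac{n+1/2}{\tau(\tau-t_n)}.\tag{2.6}$$

*Proof.* Let $\beta=\arg Z_n$, so that $0<\cos\beta\le1$. Multiply the quantity inside the modulus in (2.5) by $e^{-i\beta}$ and take the real part. After division by $s$ we get

$$(\tau-t_n)\big[d_n-s(t_n-\tau^{-1})\cos\beta\big]\le(n+\tfrac12)/\tau .$$

If $t_n\le1/\tau_n$, the choice $\tau=\tau_n$ gives $d_n\le n^2-\frac14$, which is false. So $t_n>1/\tau_n\ge1/\tau$, and (2.6) follows from $\cos\beta\le1$. ∎

**Lemma 2.3.** *Let $a,b,s,K>0$ and $y\in\mathbb R$ satisfy*

$$(a+iy)\,Z(b+iy,s)=Ks^2,\qquad a\le\big(4+\tfrac34K\big)b .$$

*Then a non-trivial solution of (2.2) satisfies*

$$\mathcal S:=\sum_{m\ge1}\big(d_m+(-1)^{m-1}a\big)|g_m|^2>0 .$$

*Proof.* Group the terms in pairs. Since $|g_{n-1}|=t_n|g_n|$, it is enough to show that $t_n^2(a+d_{n-1})>a-d_n$ for every even $n$. Suppose this fails for some even $n$, and write $t=t_n$. By Lemma 2.2,

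$$\frac35<t^2\le\frac{a-b-4}{a+b+1}<1,\qquad\text{hence}\qquad a-4b>\frac{23}2.\tag{2.7}$$

*Step 1: lower bounds on $s$.* We have $s>|Z_n|\ge d_n>4$. Taking $\tau=3/2$ in (2.6) and using $t<1$ gives

$$\tfrac13s>d_n-\tfrac43(n+\tfrac12)\ge b+\tfrac23 .$$

So $s>3b+2$, and in particular $d_1<s/2$.

*Step 2: an upper bound on $s$.* Put $\Lambda=Ks^2/a$ and $X=\operatorname{Re}Z_1$. From $1/Z_1=(a+iy)/(Ks^2)$ we find

$$|Z_1|^2=\Lambda X,\qquad 0<X\le\Lambda,\qquad y\operatorname{Im}Z_1\le0 .$$

Take the real part inside the modulus in (2.5), with $n=1$ and $\tau=\sqrt3$. Then

$$X\Big(\Lambda-d_1-\frac{4s}{\sqrt3}\Big)\le-s^2-\sqrt3\,s\big(d_1-\tfrac12\big)<0 .$$

The bracket on the left is negative, so we may replace $X$ by $\Lambda$. Rearranging gives

$$(\Lambda-\sqrt3\,s)\Big(\Lambda-\frac s{\sqrt3}-d_1\Big)\le\frac{\sqrt3}2s .$$

If $\Lambda>2s$, then by Step 1 the left-hand side exceeds $(2-\sqrt3)(\frac32-\frac1{\sqrt3})s^2>0.24s^2>0.96s$, which is impossible. Hence $Ks\le2a$.

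Let $\eta=1-4b/a>0$. The hypothesis reads $K\ge4\eta a/(3b)$, so

$$\eta s\le\tfrac32b.\tag{2.8}$$

As $s>3b$, this gives $\eta<1/2$, that is, $a<8b$. By (2.7), $b>23/8$.

*Step 3: the contradiction.* Take $\tau=\tau_2=\sqrt{5/3}$. Since $t^2<(a-b)/(a+b)<7/9$, we have $\tau t<7/6$ and $\tau(\tau-t)>1/2$. So (2.6) yields

$$s(t-\tau^{-1})\ge d_n-2n-1\ge b-1 .$$

On the other hand,

$$t-\tau^{-1}=\frac{t^2-3/5}{t+\tau^{-1}}<\frac{a-4b}{\sqrt{15}\,(a+b)}<\frac\eta3 .$$

With (2.8) we obtain $b-1<b/2$. This contradicts $b>23/8$. ∎

### 2.3. Linear stability of Models 2, 3 and 4

**Theorem 2.4.** *Consider any of Models 2, 3 and 4, and let $\mathbf k\ne0$ and $\kappa=|\mathbf k|$.*

*(i) If $\phi\le1/2$, every eigenvalue of $L_{\mathbf k}$ has negative real part, for every $\mathrm{Pe}$.*

*(ii) If $\phi>1/2$, the equation $A\,Z(\alpha\kappa^2,s)=B$ has a unique root $\mathrm{Pe}=\mathrm{Pe}_*(\kappa)$. For $\mathrm{Pe}<\mathrm{Pe}_*(\kappa)$, every eigenvalue of $L_{\mathbf k}$ has negative real part. For $\mathrm{Pe}\ge\mathrm{Pe}_*(\kappa)$ there is exactly one eigenvalue with $\operatorname{Re}\lambda\ge0$. It is real and algebraically simple, and it vanishes only when $\mathrm{Pe}=\mathrm{Pe}_*(\kappa)$.*

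*(iii) The function $\mathrm{Pe}_*$ is continuous, strictly increasing and unbounded. Hence the threshold of $L$ is $\mathrm{Pe}_c=\mathrm{Pe}_*(2\pi)$, the root of (1.2). For $\mathrm{Pe}>\mathrm{Pe}_c$ the unstable wavevectors are exactly those with $0<|\mathbf k|<\kappa_*$, where $\mathrm{Pe}_*(\kappa_*)=\mathrm{Pe}$.*

*Proof.* For $\operatorname{Re}\lambda\ge0$, both factors of the product in (2.4) have positive real part. The product therefore does not lie in $(-\infty,0]$. Since $B\le0$ when $\phi\le1/2$, this proves (i).

Let $\phi>1/2$. Put $K=B\kappa^2/s^2$ and $r=1/(1-\phi)>2$. We claim that $A/\alpha\le4+\frac34K$.

- For Model 2, $A/\alpha=1$.
- For Model 3, $A/\alpha=3r-2$ and $K=2r(r-2)\ge4(r-2)$.
- For Model 4, $A/\alpha=r$ and $K=2(r-2)$.

The claim holds in each case.

Let $\lambda=x+iy$ be a zero of $F$ with $x\ge0$. Then Lemma 2.3 applies with $a=A\kappa^2+x$ and $b=\alpha\kappa^2+x$. With the normalisation $|g_1|=1$, (2.3) gives the identity

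$$\operatorname{Im}F(x+iy)=y\,\mathcal S ,$$

valid at all points of the half-plane. At our zero $\mathcal S>0$, so $y=0$. Dividing the identity by $y$ and letting $y\to0$ also gives $F'(x)=\mathcal S>0$.

Thus $F$ has only real zeros in the half-plane, and it crosses each of them upwards. Since $F(x)\to\infty$ as $x\to\infty$, there is exactly one zero if $F(0)\le0$, and none otherwise.

It remains to analyse the sign of $F(0)=\kappa^2(AZ-B)$. With $b=\alpha\kappa^2$, write

$$\frac Z{s^2}=\frac{d_1}{s^2}+\cfrac1{d_2+\cfrac1{d_3/s^2+\cdots}},\qquad Z=d_1+\cfrac1{d_2/s^2+\cfrac1{d_3+\cdots}} .$$

Such a fraction increases with its entries in odd positions and decreases with those in even positions.

The first formula shows that $Z/s^2$ is strictly decreasing in $s$. It decreases from $\infty$ to $0$, because $d_1<Z<d_1+\tau_2s$ by Lemma 2.2. As $B/s^2$ does not depend on $\mathrm{Pe}$, (ii) follows.

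At fixed $\mathrm{Pe}$, the entries $d_n$ increase with $\kappa$ and the entries $d_n/s^2$ decrease. By the second formula, $Z$ is strictly increasing in $\kappa$. It is also continuous, and $Z>\alpha\kappa^2$. This proves (iii). ∎

The proof works for every $\kappa>0$. On another flat torus, one replaces $2\pi$ by the smallest non-zero wavenumber.

**Remark 2.5 (Comparison with the symmetrised operator).** For $y=0$, Lemma 2.2 gives

$$s/\tau_n<Z_n<d_n+\tau_{n+1}s.\tag{2.9}$$

Let $s\to\infty$ with $b$ bounded. By (2.9) and the recursion for $Z_n$, all limit points of $Z/s$ lie in $[1/\tau_n,\tau_n]$ for every $n$. So $Z/s\to1$, and for Models 3 and 4

$$\mathrm{Pe}_c(\phi)\sim\frac{2\pi}{2\phi-1}\qquad\text{as }\phi\downarrow\tfrac12 .$$

In contrast, the symmetrised thresholds of [3] are finite for every $\phi>0$.

As an example, take Model 4 with $\phi=0.6$, where the symmetrised threshold is about $19.3$. At $\mathrm{Pe}=30$, (2.9) gives $Z>d_1+s^2/(d_2+\tau_3s)>38>36=B$. At $\mathrm{Pe}=50$, it gives $Z<98<100=B$. Hence $30<\mathrm{Pe}_c<50$. The initial growth reported in [3] at $\mathrm{Pe}=30$ is therefore a transient effect and does not come from an unstable eigenvalue.

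### 2.4. Nonlinear stability and instability

We use the principle of linearised stability in the following form [10, Theorems 9.1.2 and 9.1.3]. Let $L$ be sectorial in a Banach space $\mathcal X$, with dense domain $\mathcal D$. Let $\mathcal N:\mathcal D\to\mathcal X$ have a locally Lipschitz derivative, with $\mathcal N(0)=0$ and $\mathcal N'(0)=0$. The zero solution of $w'=Lw+\mathcal N(w)$ is exponentially stable in $\mathcal D$ if $\sup\operatorname{Re}\sigma(L)<0$. It is unstable in $\mathcal D$ if $\sigma(L)\cap\{\operatorname{Re}\lambda>0\}$ is non-empty and lies at positive distance from the imaginary axis.

**Theorem 2.6.** *Consider any of Models 2, 3 and 4, and set $\mathrm{Pe}_c=\infty$ for $\phi\le1/2$.*

*(i) If $\mathrm{Pe}<\mathrm{Pe}_c$, every initial datum of mass $\phi$ that is sufficiently close to $f_*$ in $H^4(\Upsilon)$ gives a global solution. For some $C,\omega>0$,*

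$$\|f(t)-f_*\|_{H^4}\le Ce^{-\omega t}\|f(0)-f_*\|_{H^4}.$$

*(ii) If $\mathrm{Pe}>\mathrm{Pe}_c$, then $f_*$ is Lyapunov unstable in $H^4(\Upsilon)$ among solutions of mass $\phi$.*

*Proof.* Let $\mathcal X$ and $\mathcal D$ be the mean-zero subspaces of $H^2(\Upsilon)$ and $H^4(\Upsilon)$. The nonlinear remainder is quadratic, of second order and in divergence form. Since $H^2(\Upsilon)$ is an algebra, it is a bounded quadratic map from $\mathcal D$ to $\mathcal X$. The operator $L$ is sectorial with compact resolvent, so each right half-plane contains only finitely many eigenvalues. Theorem 2.4 then gives the required spectral condition in both cases. ∎

## 3. Phase-separated stationary states of Model 4

### 3.1. A fixed point formulation

Fix $\mathbf k\in2\pi\mathbb Z^2\setminus\{0\}$. By a *stripe with wavevector $\mathbf k$* we mean a smooth positive stationary solution of mass $\phi$, with $\rho<1$, that depends on $\mathbf x$ only through $\mathbf k\cdot\mathbf x$ modulo $2\pi$. Measure $\theta$ from $\mathbf k$ and set

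$$z=\mathrm{Pe}\,\frac{\mathbf k\cdot\mathbf x}{|\mathbf k|},\qquad\ell=\frac{2\pi\,\mathrm{Pe}}{|\mathbf k|},\qquad\nu=\mathrm{Pe}^{-2},\qquad v=\cos\theta .$$

A bar denotes the average in $\theta$, and $\langle\cdot\rangle$ the average over a period $\ell$ in $z$.

We use the unknowns $u=2\pi f/(1-\rho)$ and $N=1/(1-\rho)$. The logarithm of $u$ is, up to a constant, the entropy variable of [5]. A stripe corresponds to a positive solution of

$$\partial_z\big[N^{-2}(\partial_zu-vu)\big]+\nu N^{-1}\partial_\theta^2u=0,\qquad\langle u/N\rangle=\phi\ \text{ for all }\theta,\tag{3.1}$$

with $N=1+\bar u$.

First let $N$ be any given positive, even, continuous, $\ell$-periodic function. Then the equation in (3.1) is a linear, uniformly elliptic Fokker–Planck equation on a torus. By the maximum principle and the Fredholm alternative, its $H^1$ solutions are the multiples of one positive function. Integration in $z$ shows that $\langle u/N\rangle$ is independent of $\theta$. So (3.1) has a unique solution. It depends smoothly on $N$, by the implicit function theorem. We write $M=M_\nu[N]=\bar u$.

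By uniqueness, $u(-z,\pi-\theta)=u(z,\theta)$, so $M$ is even. Let $j=N^{-2}(vu-\partial_zu)$ be the flux. Its average $\bar j$ is constant and odd in $z$, hence zero. With $\Pi=\overline{vj}$ we obtain

$$M'=\overline{vu},\qquad M''=\overline{v^2u}-N^2\Pi,\qquad\Pi'=-\nu M'/N.\tag{3.2}$$

In particular $M\in C^2$ and $|M'|\le M$. The quantity $\Pi$ is the analogue of the first integral used for two velocities in [9].

Let $\mathcal E$ be the Banach space of even, continuous, $\ell$-periodic functions $q$ with $q(0)=0$. For $q\in\mathcal E$ define

$$N_q=1+\gamma e^q,\qquad T_\nu(q)=\log\frac{M_\nu[N_q]}{M_\nu[N_q](0)},$$

where $\gamma>0$ is the unique number with $\langle1/N_q\rangle=1-\phi$.

If $T_\nu(q)=q$, then $M$ is a multiple of $N_q-1$. Since $\langle M/N_q\rangle=\phi=\langle(N_q-1)/N_q\rangle$, we get $N_q=1+M$. Elliptic regularity and (3.2) then show that $u$ is smooth. Hence every fixed point of $T_\nu$ gives a stripe, and the stripe is non-constant if $q\ne0$.

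### 3.2. Stationary states above the threshold

**Theorem 3.1.** *Let $\phi>1/2$ and $\mathrm{Pe}>\mathrm{Pe}_c(\phi)$. For each $\mathbf k\in2\pi\mathbb Z^2$ with $\kappa_*/2<|\mathbf k|<\kappa_*$, Model 4 has a non-constant stripe with wavevector $\mathbf k$. At least one such $\mathbf k$ exists.*

*Proof.* The range of $T_\nu$ consists of $1$-Lipschitz functions, so it is relatively compact in $\mathcal E$. Therefore $I-T_\nu$ has Leray–Schauder degree $1$ on a large ball.

We compute the index of the fixed point $0$. Take a perturbation $q$ with a single wavenumber $\kappa=n|\mathbf k|$ in the original variable $\mathbf x$, ignoring additive constants. The relative perturbation of $N$ is $\phi q$. By (3.1), the relative perturbation $U$ of $u$ solves

$$(b-\partial_\theta^2+2isv)U=4isv\,\phi q,\qquad b=(1-\phi)\kappa^2 .$$

The coefficients $g_m=i^m\,\overline{U\cos m\theta}$ satisfy $bg_0+2sg_1=0$ and $Z(b,s)g_1=s(g_0-2\phi q)$. So $T_\nu'(0)$ multiplies this mode by

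$$\frac{4\phi s^2}{b\,Z(b,s)+2s^2}.$$

This number exceeds $1$ exactly when $Z<B$, that is, when $\kappa<\kappa_*$. It equals $1$ only when $\kappa=\kappa_*$. Thus the multiplier exceeds $1$ for $n=1$ and is less than $1$ for $n\ge2$. The index of $0$ is therefore $-1$, and there must be another fixed point.

Finally, $\kappa_*>2\pi$. If $\kappa_*=4\pi$, take $\mathbf k=(2\pi,2\pi)$. Otherwise take the largest multiple of $(2\pi,0)$ of length less than $\kappa_*$. ∎

### 3.3. The limit of vanishing angular diffusion

From now on $\phi\in(0,1)$ is arbitrary. Let $\mathcal Q\subset\mathcal E$ be the compact convex set of $1$-Lipschitz functions that are non-increasing on $[0,\ell/2]$.

For $\nu=0$, problem (3.1) is an ordinary differential equation for each $\theta$. When $v\ne0$, its unique solution is

$$u=c_v\int_0^\infty|v|e^{-|v|y}N^2(z+y\operatorname{sgn}v)\,dy ,$$

with $c_v$ fixed by the normalisation. As $N$ is even, averaging over $\theta$ gives

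$$M_0[N]=\overline{c_v\,\Gamma_v*N^2},\qquad\Gamma_v(y)=\tfrac12|v|e^{-|v||y|},\qquad c_v=\frac\phi{\langle(\Gamma_v*N^2)/N\rangle}.\tag{3.3}$$

This defines $T_0$, and (3.2) remains valid. On odd $\ell$-periodic functions, convolution with $\Gamma_v$ is the inverse of $1-v^{-2}\partial_z^2$ on $(0,\ell/2)$ with Dirichlet conditions. It therefore preserves positivity on that interval.

**Lemma 3.2.** *After rescaling to a common period, the map $(\ell,\nu,q)\mapsto M_\nu[N_q]$ is continuous into $C^2$, for $\ell>0$, $\nu\ge0$ and $q\in\mathcal Q$. If $q\ne0$, then $M=M_0[N_q]$ satisfies $M'<0$ on $(0,\ell/2)$ and $M''(0)<0<M''(\ell/2)$.*

*Proof.* Consider a convergent sequence of parameters. Testing (3.1) with $u$ gives

$$\|\partial_zu\|_{L^2}^2+\nu\|\partial_\theta u\|_{L^2}^2\le C\|u\|_{L^2}^2 .$$

Positivity and the normalisation bound $\|u(\cdot,\theta)\|_{L^1_z}$ uniformly in $\theta$. By the inequality $\|w\|_{L^2}\le\varepsilon\|w'\|_{L^2}+C_\varepsilon\|w\|_{L^1}$, the solutions are bounded in $L^2_\theta H^1_z$.

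Every weak limit solves the limiting problem (3.1), whose solution is unique. Hence the moments $\overline{v^mu}$, $m=0,1,2$, converge weakly in $H^1$, and so uniformly. By (3.2), $\Pi'$ converges uniformly and $\langle N^2\Pi\rangle=\langle\overline{v^2u}\rangle$. So $\Pi$ and $M''$ converge uniformly as well.

For the second claim, write $-M'=\overline{c_v\Gamma_v*(-N^2)'}$. The function $(-N^2)'$ is non-negative and non-zero on $(0,\ell/2)$. The strong maximum principle and Hopf's lemma give the result. ∎

The next lemma shows that, for long periods, there is a gap in the amplitudes of monotone solutions. Let $\psi(z)=e^{-\operatorname{dist}(z,\ell\mathbb Z)}$.

**Lemma 3.3.** *Let $R>\max\{10/\phi,\,1/(1-\phi)\}$. For all sufficiently large $\ell$, there are no $q\in\mathcal Q$ and $\sigma,\sigma'\ge0$ such that $N=N_q$ satisfies*

$$N(0)=R,\qquad N=1+\sigma M_0[N]+\sigma'\psi.\tag{3.4}$$

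*Proof.* Suppose that solutions exist along a sequence $\ell\to\infty$. Then $1\le N\le R$ and $\sigma'\le R$. Also $N$ is non-constant, since $R>1/(1-\phi)$. Dividing (3.4) by $N$ and averaging gives $\phi=\sigma\phi+O(1/\ell)$, so $\sigma\to1$.

*Step 1: the limit profile.* By Helly's theorem we may assume that $N(\ell\,\cdot)\to N_\infty$ pointwise on $[0,1/2]$. Let $m$ be the mean of $N_\infty$ and put $\Lambda=\phi/m$. The variation of $N^2$ over a period is at most $2R^2$, so

$$\big\langle|\Gamma_v*N^2-N^2|\big\rangle\le\frac{2R^2}{|v|\ell}.$$

Hence $c_v\to\Lambda$ for $v\ne0$, while $c_v\le\phi R$. By dominated convergence,

$$N_\infty=1+\Lambda N_\infty^2\quad\text{a.e.}\tag{3.5}$$

*Step 2: the mean is large.* Since $|N'|\le N$, we have $N\ge Re^{-|z|}$. Thus $(\Gamma_v*N^2)(0)\ge R^2|v|/3$. Evaluating (3.4) at $z=0$ and passing to the limit gives $R\ge\frac2{3\pi}\Lambda R^2$. So $\Lambda<5/R$, and

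$$m>\phi R/5>2 .$$

*Step 3: the mean is small.* Let $w=-N'$. Differentiating (3.4) gives

$$w\ge2\sigma\,\overline{c_v\Gamma_v*(Nw)}\qquad\text{on }(0,\ell/2).\tag{3.6}$$

In particular $w>0$ there. Fix $r\in(0,1/2)$. Let $\chi=\sin(\pi z/r\ell)$ on $(0,r\ell)$ and $\chi=0$ on $(r\ell,\ell/2)$, extended to an odd periodic function. By the maximum principle,

$$\Gamma_v*\chi\ge\frac{v^2}{v^2+(\pi/r\ell)^2}\,\chi\qquad\text{on }(0,\ell/2).$$

Test (3.6) with $\chi$, use the symmetry of the convolution, and note that $N\ge N(r\ell)$ on the support of $\chi$. After cancelling $\int\chi w>0$, we get

$$1\ge2\sigma N(r\ell)\;\overline{\left(\frac{c_v\,v^2}{v^2+(\pi/r\ell)^2}\right)} .$$

In the limit, $2\Lambda N_\infty(r)\le1$. Then (3.5) gives $N_\infty\le1+N_\infty/2$, so $N_\infty\le2$ almost everywhere. This contradicts Step 2. ∎

### 3.4. Phase separation at every volume fraction

We use the fixed point index for continuous maps $\overline{\mathcal O}\to\mathcal Q$, where $\mathcal O$ is relatively open in $\mathcal Q$ [8]. It is invariant under homotopies without fixed points on $\partial\mathcal O$. It equals $1$ for a constant map with value in $\mathcal O$. If it is non-zero, the map has a fixed point in $\mathcal O$.

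**Theorem 3.4.** *Let $\phi\in(0,1)$ and $\delta\in(0,1)$. There exist $\ell_0,\mathrm{Pe}_0>0$ with the following property. For every $\mathrm{Pe}\ge\mathrm{Pe}_0$ and every $\mathbf k\in2\pi\mathbb Z^2$ with*

$$\pi\,\mathrm{Pe}/\ell_0\le|\mathbf k|\le2\pi\,\mathrm{Pe}/\ell_0 ,$$

*Model 4 has a stripe with wavevector $\mathbf k$ whose density is strictly monotone on half-periods and satisfies*

$$\int_\Omega\rho(1-\rho)\,d\mathbf x\le\delta.\tag{3.7}$$

*In particular, for large $\mathrm{Pe}$ there are at least $c(\phi,\delta)\,\mathrm{Pe}^2$ such states, no two of which are translates of each other.*

*Proof.* Put $\varepsilon=\delta/2$. Choose first $R$ and then $\ell_0>2$ so large that Lemma 3.3 holds for all $\ell\ge\ell_0$ and

$$2R/\ell_0<\phi,\qquad\varepsilon^{-2}(15/R+5/\ell_0)\le\delta/2 .$$

The condition on $\mathbf k$ means that $\ell\in[\ell_0,2\ell_0]$. Let $\mathcal O=\{q\in\mathcal Q:N_q(0)>R\}$.

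*Step 1: existence.* The set $\{q\in\mathcal Q:N_q(0)\ge R\}$ is compact and does not contain $0$. By Lemmas 3.2 and 3.3, there is $\nu_0\in(0,\ell_0^{-2}]$ such that the following hold for all $\nu\in[0,\nu_0]$ and $\ell\in[\ell_0,2\ell_0]$.

- For $q$ in this set, $M_\nu[N_q]$ is strictly decreasing on $[0,\ell/2]$. Hence $T_\nu(\overline{\mathcal O})\subset\mathcal Q$.
- The map $T_\nu$ has no fixed point with $N_q(0)=R$. Otherwise a limit as $\nu\to0$ would solve (3.4) with $\sigma=1$ and $\sigma'=0$.

So $T_\nu$ and $T_0$ have the same index in $\mathcal O$. Next consider the homotopy

$$H_t(q)=\log\big[(1-t)e^{T_0(q)}+t\psi\big]\in\mathcal Q,\qquad0\le t\le1 .$$

A fixed point of $H_t$ on $\partial\mathcal O$ would solve (3.4), so there is none.

The map $H_1$ is constant, with value $\log\psi$. This value lies in $\mathcal O$. Indeed, $N_{\log\psi}(0)\le R$ would imply

$$\phi\le\langle N_{\log\psi}-1\rangle\le2R/\ell<\phi .$$

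Hence the index is $1$, and $T_\nu$ has a fixed point in $\mathcal O$. We set $\mathrm{Pe}_0=\nu_0^{-1/2}$.

*Step 2: the two-phase structure.* At the fixed point we have $N=1+M$ and $N(0)>R$. By (3.2), $\Pi=\Pi(0)+\nu\log(N(0)/N)$. Therefore

$$\Pi(0)\le\Pi\le\Pi(0)+\nu\ell/2,\qquad N''\le N-N^2\,\Pi(0).$$

Integrate the last inequality over $(0,1)$. There $|N'|\le N$ and $N(0)/e\le N\le N(0)$, so

$$\Pi(0)\le2e^2/N(0)<15/R .$$

By monotonicity, $\langle|(1/N)'|\rangle\le2/\ell$. Using (3.2) and integrating by parts, we find

$$\big\langle N^{-2}\,\overline{v^2u}\big\rangle=\langle\Pi\rangle+2\big\langle N^{-3}|N'|^2\big\rangle\le\frac{15}R+\frac{\nu\ell}2+\frac4\ell\le\frac{15}R+\frac5{\ell_0}.$$

Now $\rho(1-\rho)=N^{-2}\bar u$. The angles with $|v|\ge\varepsilon$ contribute at most $\varepsilon^{-2}(15/R+5/\ell_0)\le\delta/2$ to its mean. The remaining angles form a fraction at most $\varepsilon$ of the circle, and $\langle u/N\rangle=\phi$ for each of them. They contribute at most $\delta/2$. This proves (3.7).

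Finally, strict monotonicity shows that the density determines $\mathbf k$ up to sign. The number of admissible $\mathbf k$ is asymptotic to $3\pi\,\mathrm{Pe}^2/(4\ell_0^2)$, which gives the count. ∎

## 4. Discussion

The results give the following picture in the $(\phi,\mathrm{Pe})$ plane.

- For all three local models, the homogeneous state loses stability exactly on the curve (1.2). It does so through a real eigenvalue at the longest wavelength. Oscillatory instabilities do not occur for any parameter values.
- For Model 4, non-constant stationary states exist at every point above this curve.
- For Model 4, the curve is not the boundary for the existence of phase separation. When $\phi\le1/2$ and $\mathrm{Pe}$ is large, the homogeneous state is exponentially stable but not globally attracting, because it coexists with the states of Theorem 3.4.

The last point is consistent with the particle simulations in [3], which show segregation at volume fractions well below $1/2$. Theorem 3.4 also gives a lower bound for the number of patterns, a question raised there.

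Some questions remain open. The stripes of Theorem 3.4 have period of order $1/\mathrm{Pe}$, and we have not determined their stability. We have not shown that, for $\phi\le1/2$, they continue to a single dense band of macroscopic width. The constructions of Section 3 use the structure of Model 4 and do not cover Model 3.
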